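\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, fullpage, hyperref}

\renewcommand\S{{\mathcal S}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\B}{{\mathcal B}}
\DeclareMathOperator\Des{Des}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\id{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{ex}{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\title{Schur-positive products of permutation sets via sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Elizalde and Roichman proved that the product of a Schur-positive set of
permutations with an inverse descent class is Schur-positive, and they identified
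the corresponding representation. We give a short, self-contained proof of their
theorem, whose only combinatorial step is to sort a list of pairs. The same approach
gives proofs, a paragraph each, of their theorem on horizontal rotations and of
Bloom's theorem on left multiplication.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

The distribution of the descent set over a multiset $\B$ of permutations in $\S_n$ is
encoded by
\[
\Q(\B):=\sum_{\pi\in\B}F_{n,\Des(\pi)},
\]
where the $F_{n,J}$ are the fundamental quasisymmetric functions (definitions are in
Section~\ref{sec:prelim}). One calls $\B$ {\em symmetric} if $\Q(\B)$ is a symmetric
function, and {\em Schur-positive} if $\Q(\B)$ is a nonnegative combination of Schur
functions. The search for such sets goes back to Gessel~\cite{Gessel} and to Gessel
and Reutenauer~\cite{GR}. Among the first examples were the inverse descent classes
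$D_{n,J}^{-1}$.

Elizalde and Roichman~\cite{ER} showed that right multiplication by $D_{n,J}^{-1}$
preserves Schur-positivity. Their proof uses Knuth classes, Stanley's shuffling
theorem, the characterization of Schur-positive sets in~\cite{AR} together with an
analogue for Young subgroups, and an inclusion-exclusion argument with induced
characters. Bloom~\cite{Bloom} later showed, through a new characterization of
symmetric multisets, that multiplication on either side preserves symmetry and that
the two products have the same descent distribution. His argument also relies on
shuffles and tableaux, and it does not reprove positivity.

The earlier work closest to ours is Gessel's formula for a fundamental quasisymmetric
function on a product of two alphabets, which comes from his theory of multipartite
$P$-partitions~\cite{Gessel}; see also~\cite[Corollary 1]{Petersen}. Links between
products of descent classes and Kronecker products appear in~\cite{Solomon,Gessel,GaRe}.
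Mayorova and Vassilieva~\cite[Theorem 2]{MV} combine Gessel's formula with a Cauchy
identity and the tableau expansion of Schur functions to obtain what amounts to the
case of Theorem~\ref{intro1} below in which $\B$ is itself an inverse descent class.

\subsection{Summary of main results}

Our goal is a direct proof of the main theorem of~\cite{ER}. Its full form, which names
the representations involved, is Theorem~\ref{main}. It includes the following
statement, in which $*$ is the Kronecker product and $Z_{n,J}$ is a ribbon.

\begin{theorem}[{\cite[Theorems 1.2 and 5.12]{ER}}]\label{intro1}
If $\B\subseteq\S_n$ is Schur-positive and $J\subseteq\{1,\dots,n-1\}$, then the
multiset $\B D_{n,J}^{-1}$ is Schur-positive, and
$\Q(\B D_{n,J}^{-1})=\Q(\B)*s_{Z_{n,J}}$.
\end{theorem}

The idea is to write $\Q(\B D_{n,J}^{-1})$ as a sum over words, by sorting. These sums
are the coefficients that appear when $\Q(\B)$ is evaluated at the products $y_jx_i$.
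Power sums factor under this substitution, so multiplying $\B$ by $D_{n,J}^{-1}$
multiplies its character by a class function that does not depend on $\B$. To find
that function, take $\B=\{\id\}$.

The two-alphabet identity that we meet on the way is Gessel's, and we prove it rather
than quote it. Our contribution is the deduction of the general theorem from it, which
we have not seen elsewhere, and the reduction of the whole argument to one sort. We use
no shuffles, Robinson--Schensted correspondence, $P$-partition theory, Cauchy identity
or inclusion-exclusion. The only results quoted for Theorem~\ref{main} are the textbook
facts (F1) and (F2) of Section~\ref{sec:sym}.

Another change of variables proves the second main result of~\cite{ER}, in the
stronger form that was later obtained by a jeu-de-taquin argument in~\cite{ER2}. Here
$C_n$ is the group generated by the cycle $c=(1,2,\dots,n)$.

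\begin{theorem}[{\cite[Theorem 1.3]{ER}, \cite{ER2}}]\label{intro2}
If $\B\subseteq\S_{n-1}$ is Schur-positive, for instance if $\B=D_{n-1,J}^{-1}$, then
the set $\B C_n\subseteq\S_n$ is Schur-positive.
\end{theorem}

Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:products} treats products,
and Section~\ref{sec:horizontal} treats rotations. Table~\ref{tab:summary} lists the
identities that we reprove.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
{\bf Identity, for symmetric $\B$} & {\bf Earlier work} & {\bf Proof here}\\
\hline
$\Q(\B D_{n,J}^{-1})=\Q(\B)*s_{Z_{n,J}}$ & \cite[Theorem 5.12]{ER} & Theorem~\ref{main}\\
\hline
$\Q(D_{n,J}^{-1}\B)=\Q(\B D_{n,J}^{-1})$ & \cite{Bloom} & Corollary~\ref{cor:left}\\
\hline
$\Q(\B C_n)=s_1\,\Q(\B)$, where $\B\subseteq\S_{n-1}$ & \cite[Theorem 7.1]{ER}, \cite{ER2} & Theorem~\ref{thm:horizontal}\\
\hline
\end{tabular}
\caption{The results proved in this paper.}
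\label{tab:summary}
\end{table}

\section{Preliminaries}\label{sec:prelim}

\subsection{Descent classes and ribbons}

Write $[n]=\{1,\dots,n\}$. A sequence $a=(a_1,\dots,a_n)$ in any totally ordered set
has descent set $\Des(a):=\{k:\ a_k>a_{k+1}\}$. A permutation $\pi$ is identified with
the sequence $(\pi(1),\dots,\pi(n))$, and $\pi\sigma$ is the map
$k\mapsto\pi(\sigma(k))$. Products of sets of permutations are taken with
multiplicities. For $J\subseteq[n-1]$, put
\[
D_{n,J}^{-1}:=\{\sigma\in\S_n:\ \Des(\sigma^{-1})=J\},
\qquad
R_{n,J}^{-1}:=\bigsqcup_{I\subseteq J}D_{n,I}^{-1}.
\]
Cutting $1,\dots,n$ after each element of $J$ produces blocks whose sizes form a
composition $\beta(J)=(\beta_1,\dots,\beta_t)$. The Young subgroup
$\S_{\bar J}=\S_{\beta_1}\times\dots\times\S_{\beta_t}$ consists of the permutations
that preserve each block.

\begin{defn}
The {\em ribbon} $Z_{n,J}$ is the skew shape traced by a path of $n$ cells whose $k$th
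step goes up if $k\in J$ and right if $k\notin J$.
\end{defn}

In a semistandard tableau, rows increase weakly and columns increase strictly
downwards. Read along the path, the semistandard fillings of $Z_{n,J}$ are therefore
exactly the words $w$ with $\Des(w)=J$. Writing $x_w:=x_{w_1}\cdots x_{w_n}$, the skew
Schur function of the ribbon is
\begin{equation}\label{eq:ribbon}
s_{Z_{n,J}}=\sum_{w:\ \Des(w)=J}x_w .
\end{equation}

\subsection{Symmetric and quasisymmetric functions}\label{sec:sym}

The {\em fundamental quasisymmetric function} $F_{n,J}$ is the sum of $x_w$ over the
words $w_1\le\dots\le w_n$ of positive integers with $w_k<w_{k+1}$ for all $k\in J$.
For $g\in\S_n$, the {\em power sum} $p_g$ is the product, over the cycles of $g$, of
$\sum_i x_i^{\ell}$, where $\ell$ is the length of the cycle. We use the following
facts from \cite[Sections 7.18 and 7.19]{EC2}.

\begin{itemize}
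\item[(F1)] The $F_{n,J}$ with $J\subseteq[n-1]$ are a basis of the homogeneous
quasisymmetric functions of degree $n$. This space contains the homogeneous symmetric
functions of degree $n$.
\item[(F2)] The Frobenius map
$\ch(\chi):=\frac1{n!}\sum_{g\in\S_n}\chi(g)\,p_g$
is a linear bijection from the class functions on $\S_n$ to the homogeneous symmetric
functions of degree $n$. It sends the irreducible characters to the Schur functions,
the trivial character to $s_n=F_{n,\emptyset}$, and the character of the Specht module
$S^{Z}$ of a skew shape $Z$ to $s_Z$.
\end{itemize}

The {\em Kronecker product} is defined by $\ch(\chi)*\ch(\psi):=\ch(\chi\psi)$. As
in~\cite{ER}, a multiset $\B$ is {\em fine for} a representation $\rho$ if $\Q(\B)$ is
the Frobenius image of the character of $\rho$.

For a finite list $V=(z_1,\dots,z_N)$, we obtain $f(V)$ from $f$ by substituting $z_i$
for $x_i$ when $i\le N$, and $0$ for the remaining variables. If $f$ is symmetric, the
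order of the list does not matter. Fix $m\ge n$, and let $X=(x_1,\dots,x_m)$ and
$Y=(y_1,\dots,y_m)$. Directly from the definition,
\begin{equation}\label{eq:coef}
\text{the coefficient of $y^{\beta(J)}:=y_1^{\beta_1}\cdots y_t^{\beta_t}$ in
$F_{n,I}(Y)$ is $1$ if $I\subseteq J$, and $0$ otherwise.}
\end{equation}
Hence the $F_{n,I}$ remain linearly independent in $m$ variables, and it is enough to
prove our identities there. From now on, words have letters in $[m]$ unless another
alphabet is specified.

Pairs and triples are always compared lexicographically. For two sequences $w$ and $a$
of the same length, $(w,a)$ denotes the sequence of pairs $(w_k,a_k)$, and similarly
for three sequences. The definition of $F_{n,J}$ can now be restated.

\begin{observation}\label{obs}
Let $a$ be a sequence of $n$ distinct elements of a totally ordered set. Let $L$ be a
finite totally ordered alphabet, and let $V$ list the quantities $z_\ell$, $\ell\in L$,
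in the order of $L$. Then
\[
F_{n,\Des(a)}(V)=\sum_{\substack{w\in L^n\\ (w,a)\text{ increasing}}} z_w .
\]
Indeed, $(w_k,a_k)<(w_{k+1},a_{k+1})$ says that $w_k\le w_{k+1}$, with strict
inequality if $a_k>a_{k+1}$.
\end{observation}

\section{Products of fine sets}\label{sec:products}

\subsection{Sorting words}

The next lemma is the combinatorial step of the proof. It is the classical
standardization of a word, with ties broken by $\pi$ rather than by position.

\begin{lemma}\label{lem:sort}
For every $\pi\in\S_n$ and $J\subseteq[n-1]$,
\[
\Q(\pi D_{n,J}^{-1})(X)=\sum_{w:\ \Des(w,\pi)=J}x_w .
\]
In particular, taking $\pi=\id$ and using~\eqref{eq:ribbon}, we have
$\Q(D_{n,J}^{-1})=s_{Z_{n,J}}$.
\end{lemma}

\begin{proof}
For a word $w$, write $w\sigma:=(w_{\sigma(1)},\dots,w_{\sigma(n)})$. The pairs
$(w_k,\pi(k))$ are distinct, so exactly one $\sigma\in\S_n$ sorts them, in the sense
that $(w\sigma,\pi\sigma)$ is increasing. The $k$th pair has rank $\sigma^{-1}(k)$,
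and so $\Des(w,\pi)=\Des(\sigma^{-1})$. For fixed $\sigma$, the map $w\mapsto w\sigma$
permutes the words and preserves $x_w$. By Observation~\ref{obs}, the words sorted by
$\sigma$ thus contribute $F_{n,\Des(\pi\sigma)}(X)$. Now sum over
$\sigma\in D_{n,J}^{-1}$.
\end{proof}

\begin{ex}
For $\pi=4132$ and $w=1121$, the pairs are $(1,4),(1,1),(2,3),(1,2)$, with descent set
$\{1,3\}$. They are sorted by $\sigma=2413$, whose inverse $3142$ has the same descent
set. Here $w\sigma=1112$ and $\pi\sigma=1243$, and $x_1^3x_2$ is a term of
$F_{4,\Des(1243)}$.
\end{ex}

\subsection{Right multiplication by an inverse descent class}

The following is \cite[Theorem 5.12]{ER}, stated for all symmetric multisets.

\begin{theorem}\label{main}
Let $\B$ be a multiset of permutations in $\S_n$ with $\Q(\B)=\ch(\chi)$ for a class
function $\chi$, and let $J\subseteq[n-1]$. Then
\begin{enumerate}
\item $\Q(\B R_{n,J}^{-1})=\ch\big((\chi\downarrow_{\S_{\bar J}})\uparrow^{\S_n}\big)$;
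\item $\Q(\B D_{n,J}^{-1})=\Q(\B)*s_{Z_{n,J}}$.
\end{enumerate}
In particular, if $\B$ is fine for $\rho$, then $\B R_{n,J}^{-1}$ is fine for
$(\rho\downarrow_{\S_{\bar J}})\uparrow^{\S_n}$ and $\B D_{n,J}^{-1}$ is fine for
$\rho\otimes S^{Z_{n,J}}$.
\end{theorem}

\begin{proof}
Let $YX$ be the list of the $m^2$ products $y_jx_i$, in lexicographic order of $(j,i)$.
Apply Observation~\ref{obs} first with $L=[m]^2$ and $a=\pi$, and then with $L=[m]$ and
$a=(w,\pi)$. This gives
\[
F_{n,\Des(\pi)}(YX)=\sum_{\substack{u,w\\ (u,w,\pi)\text{ increasing}}}y_u\,x_w
=\sum_w x_w\,F_{n,\Des(w,\pi)}(Y).
\]
Summing over $\pi\in\B$ and using Lemma~\ref{lem:sort},
\begin{equation}\label{eq:first}
\Q(\B)(YX)=\sum_{I\subseteq[n-1]}\Q(\B D_{n,I}^{-1})(X)\,F_{n,I}(Y).
\end{equation}
On the other hand, $\Q(\B)=\ch(\chi)$ and
$\sum_{i,j}(y_jx_i)^\ell=\big(\sum_i x_i^\ell\big)\big(\sum_j y_j^\ell\big)$, so
\begin{equation}\label{eq:second}
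\Q(\B)(YX)=\frac1{n!}\sum_{g\in\S_n}\chi(g)\,p_g(X)\,p_g(Y).
\end{equation}
Each part of the theorem compares one coefficient in these two expressions.

For part 2, take the coefficient of $F_{n,J}(Y)$. Let $\zeta_J(g)$ be the coefficient
of $F_{n,J}$ in $p_g$. This is a class function that does not depend on $\B$, and
\[
\Q(\B D_{n,J}^{-1})=\ch(\chi\,\zeta_J).
\]
In the case $\B=\{\id\}$, where $\chi=1$, this reads
$\ch(\zeta_J)=\Q(D_{n,J}^{-1})$, which is $s_{Z_{n,J}}$ by Lemma~\ref{lem:sort}. Hence
$\zeta_J$ is the character of $S^{Z_{n,J}}$, and part 2 follows.

For part 1, take the coefficient of $y^{\beta(J)}$. In~\eqref{eq:first} it is
$\Q(\B R_{n,J}^{-1})(X)$, by~\eqref{eq:coef}. In $p_g(Y)$ it is the number $\eta(g)$
of words of content $\beta(J)$ that are constant on the cycles of $g$, that is, fixed
by $g$. Thus $\Q(\B R_{n,J}^{-1})=\ch(\chi\eta)$. The words of content $\beta(J)$ form
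one $\S_n$-orbit with stabilizer $\S_{\bar J}$, so the definition of induction gives
\[
(\chi\downarrow_{\S_{\bar J}})\uparrow^{\S_n}(g)
=\frac1{|\S_{\bar J}|}\sum_{h:\ h^{-1}gh\in\S_{\bar J}}\chi(h^{-1}gh)
=\chi(g)\,\eta(g).\qedhere
\]
\end{proof}

Theorem~\ref{intro1} follows: if $\chi$ is a nonnegative combination of irreducible
characters, then so is its product with the character $\zeta_J$.

\begin{ex}
The set $\B=\{132,312\}$ has $\Q(\B)=s_{2,1}$, and $D_{3,\{1\}}^{-1}=\{213,231\}$.
Their product is $\{312,321,132,123\}$, whose generating function is
$s_3+s_{2,1}+s_{1,1,1}=s_{2,1}*s_{2,1}$.
\end{ex}

\begin{remark}
Equation~\eqref{eq:first} does not require $\B$ to be symmetric. Written out, it says
that
\begin{equation}\label{eq:gessel}
\Q(\B)(YX)=\sum_{\pi\in\B}\ \sum_{\sigma\in\S_n}
F_{n,\Des(\pi\sigma)}(X)\,F_{n,\Des(\sigma^{-1})}(Y).
\end{equation}
For $\B=\{\pi\}$ this is the formula of Gessel~\cite{Gessel} mentioned in the
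introduction.
\end{remark}

\subsection{Left multiplication by an inverse descent class}

Exchanging the two alphabets gives \cite[Conjecture 10.4]{ER}, which was first proved
by Bloom.

\begin{corollary}[\cite{Bloom}]\label{cor:left}
If $\B$ is a symmetric multiset of permutations in $\S_n$, then
$\Q(D_{n,J}^{-1}\B)=\Q(\B D_{n,J}^{-1})$ for every $J\subseteq[n-1]$.
\end{corollary}

\begin{proof}
Put $\tau=\pi\sigma$ in~\eqref{eq:gessel}, so that $\sigma^{-1}=\tau^{-1}\pi$. Grouping
the terms by $\Des(\tau)$,
\[
\Q(\B)(YX)=\sum_{I\subseteq[n-1]}F_{n,I}(X)\,\Q(D_{n,I}^{-1}\B)(Y).
\]
By~\eqref{eq:second}, the left-hand side is unchanged when $X$ and $Y$ are exchanged.
Exchange them, and compare the coefficient of $F_{n,J}(Y)$ with that
in~\eqref{eq:first}.
\end{proof}

\section{Horizontal rotations}\label{sec:horizontal}

Let $n\ge2$. When multiplying $\pi\in\S_{n-1}$ by an element of $C_n$, we extend it by
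$\pi(n)=n$, so that
\[
\pi c^k=\pi(k+1)\cdots\pi(n-1)\;n\;\pi(1)\cdots\pi(k)\qquad(0\le k<n).
\]
The position of $n$ determines $k$, and hence $\pi$. Thus $\B C_n$ has no repeated
elements when $\B$ is a subset of $\S_{n-1}$. In what follows, $\Q(\B)$ is computed in
$\S_{n-1}$ and has degree $n-1$.

\begin{theorem}\label{thm:horizontal}
For every multiset $\B$ of permutations in $\S_{n-1}$,
\begin{equation}\label{eq:rot}
\Q(\B C_n)(X)=\sum_{i=1}^m x_i\,\Q(\B)(x_{i+1},\dots,x_m,x_1,\dots,x_i).
\end{equation}
Consequently, if $\B$ is symmetric, then $\Q(\B C_n)=s_1\,\Q(\B)$.
\end{theorem}

\begin{proof}
By linearity, we may take $\B=\{\pi\}$ in~\eqref{eq:rot}. By Observation~\ref{obs}, a
term of $F_{n,\Des(\pi c^k)}(X)$ assigns a letter to each entry of $\pi c^k$ so that
the pairs (letter, entry) increase. Let $i$ be the letter of $n$, and let $v_j$ be the
letter of $\pi(j)$. Since $n$ is the largest entry, the condition is that the pairs
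$(v_j,\pi(j))$ with $k<j<n$ increase and have $v_j\le i$, while those with $j\le k$
increase and have $v_j>i$. Equivalently, $(v,\pi)$ is increasing when the letters are
ordered by
\[
i+1\prec\dots\prec m\prec1\prec\dots\prec i,
\]
and exactly $k$ of the $v_j$ lie in $\{i+1,\dots,m\}$. For fixed $i$, summing over $k$
removes the last requirement. Observation~\ref{obs}, for the order $\prec$, then gives
the $i$th term of~\eqref{eq:rot}. If $\Q(\B)$ is symmetric, that term is
$x_i\,\Q(\B)(X)$.
\end{proof}

For a class function $\chi$ on $\S_{n-1}$, one has
$s_1\ch(\chi)=\ch(\chi\uparrow^{\S_n})$ \cite[Proposition 7.18.2]{EC2}. So if $\B$ is
fine for $\rho$, then $\B C_n$ is fine for $\rho\uparrow^{\S_n}$, and
Theorem~\ref{intro2} follows. By Lemma~\ref{lem:sort}, this applies to
$\B=D_{n-1,J}^{-1}$ with $\rho=S^{Z_{n-1,J}}$, which is \cite[Theorem 7.1]{ER}.

\begin{remark}
The functions $\Q(\pi C_n)$ are fundamental cyclic quasisymmetric functions in the
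sense of Adin, Gessel, Reiner and Roichman~\cite{AGRR}, who describe them by means of
cyclically increasing words. Equation~\eqref{eq:rot} is a variant of that description.
It shows that $\Q(\B C_n)=s_1\,\Q(\B)$ holds as soon as $\Q(\B)(X)$ is invariant under
cyclic shifts of the variables.
\end{remark}

\section{Final remarks and open problems}

By linearity, part 2 of Theorem~\ref{main} and Corollary~\ref{cor:left} give
\[
\Q(\B A)=\Q(A\B)=\Q(\B)*\Q(A)
\]
for every symmetric $\B$ and every union $A$ of inverse descent classes. The one-column
grid classes of \cite[Section 4.1]{ER} are such unions.

As in~\cite{ER}, positivity comes in the end from the fact that a product of characters
is a character. Our proof therefore gives no combinatorial rule for the Schur
coefficients of $\Q(\B D_{n,J}^{-1})$.

Bloom, Elizalde and Roichman~\cite{BER} proved that
$\Q(C_nD_{n-1,J}^{-1})=\Q(D_{n-1,J}^{-1}C_n)$, settling \cite[Conjecture 10.2]{ER}.
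Corollary~\ref{cor:left} does not apply here, because $D_{n-1,J}^{-1}$ is in general
not a union of inverse descent classes of $\S_n$.

\begin{question}
Can this identity also be proved by sorting and a change of variables?
\end{question}

\begin{thebibliography}{99}

\bibitem{AGRR}
R.~M. Adin, I.~M. Gessel, V.~Reiner and Y.~Roichman,
Cyclic quasi-symmetric functions, arXiv:1811.05440.

\bibitem{AR}
R.~M. Adin and Y.~Roichman, Matrices, characters and descents,
{\em Linear Algebra Appl.} 469 (2015), 381--418.

\bibitem{Bloom}
J.~S. Bloom, Symmetric multisets of permutations,
{\em J. Combin. Theory Ser. A} (2020); arXiv:1906.04399.

\bibitem{BER}
J.~Bloom, S.~Elizalde and Y.~Roichman,
On cyclic Schur-positive sets of permutations, arXiv:1908.07920.

\bibitem{ER}
S.~Elizalde and Y.~Roichman,
Schur-positive sets of permutations via products and grid classes,
{\em J. Algebraic Combin.} 45 (2017), 363--405; arXiv:1509.00045.

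\bibitem{ER2}
S.~Elizalde and Y.~Roichman, On rotated Schur-positive sets,
{\em J. Combin. Theory Ser. A} 152 (2017), 121--137; arXiv:1609.07335.

\bibitem{GaRe}
A.~M. Garsia and J.~Remmel, Shuffles of permutations and the Kronecker product,
{\em Graphs Combin.} 1 (1985), 217--263.

\bibitem{Gessel}
I.~M. Gessel, Multipartite $P$-partitions and inner products of skew Schur functions,
in {\em Combinatorics and Algebra (Boulder, 1983)}, Contemp. Math. 34,
Amer. Math. Soc., 1984, 289--301.

\bibitem{GR}
I.~M. Gessel and C.~Reutenauer,
Counting permutations with given cycle structure and descent set,
{\em J. Combin. Theory Ser. A} 64 (1993), 189--215.

\bibitem{MV}
A.~R. Mayorova and E.~A. Vassilieva,
Generating series formulas for the structure constants of Solomon's descent algebra,
arXiv:1611.08904.

\bibitem{Petersen}
T.~K. Petersen, A note on three types of quasisymmetric functions,
{\em Electron. J. Combin.} 12 (2005), R61.

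\bibitem{Solomon}
L.~Solomon, A Mackey formula in the group ring of a Coxeter group,
{\em J. Algebra} 41 (1976), 255--264.

\bibitem{EC2}
R.~P. Stanley, {\em Enumerative Combinatorics, Vol.~2},
Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
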